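# Magnetic friction lowers the transition temperature of strongly coupled three-dimensional Potts blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two three-dimensional $q$-state Potts blocks in relative motion, evolving under heat-bath dynamics. We determine the large-$q$ transition temperature at finite speed for both weak and strong boundary coupling. Strongly coupled blocks at rest order at $T_c\sim4/\ln q$. We prove that any fixed non-zero speed lowers this value to the bulk one, $T_c\sim3/\ln q$. Between these temperatures the motion replaces the ordered boundary by a striped steady state without long-range order. For weak coupling there is no shift at leading order.

## I. Introduction

Far from equilibrium a phase diagram cannot be read off a free energy, and few transition temperatures are known analytically [1]. Spin systems with magnetic friction are a simple setting for this problem. Two magnets slide along a common boundary, and the changing couplings keep them in a non-equilibrium steady state.

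Kadau, Hucht and Wolf [2] observed that sliding strengthens the boundary magnetization of Ising systems. Hucht [3] solved the limit of infinite speed for a multiplicative flip rate and showed that the transition temperature depends on the rates. Fluctuations in this limit and the anisotropy of the transition were studied in [4,5]. Iglói, Pleimling and Turban [6] treated Potts models in one and two dimensions, analytically at infinite speed and numerically at finite speed. Recently Stahl and Lake [7] argued, with numerical support, that sliding greatly prolongs the memory of two Ising chains.

The three-dimensional Potts case was simulated by Li and Pleimling [8] for $q=2,3,9$. They found that motion raises the transition temperature for $q=2,3$. From $q=9$ they concluded that there is no shift at large $q$, and they left a quantitative study open.

Here we settle the leading large-$q$ behavior of their model for boundary couplings $\kappa\le1$ and $\kappa\ge9$. In the second range, which includes the value $\kappa=9$ used in [8], there is a shift of 25 percent, and it is downward. To our knowledge this is the first rigorous asymptotic determination of a transition temperature in these models at finite speed.

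Several tools are borrowed: the backward lineages of the voter model and its perturbations [9], the exchange of two states on a cluster [10], finite-size conditions on large cubes [11], and block arguments with sparse errors [12]. Surface ordering at large $q$ in equilibrium is a known phenomenon [13]; we prove the version we need.

Section II defines the model. Section III states and proves the results, and Section IV discusses their scope.

## II. Models

Two blocks of $W\times L\times H$ spins $S_i\in\{0,\dots,q-1\}$ are stacked in the $z$-direction, with periodic boundary conditions in all directions. Bonds have strength $1$ inside the blocks and $\kappa$ across the two interfaces. At the times $n/v$ the upper block, with its sites, moves by one lattice constant in the $y$-direction. We set $k_B=1$ and write
$$\theta=e^{1/T},\qquad s=T\ln q,\qquad\text{so that }q=\theta^s .$$

A boundary site has five neighbors in its own block. They include its *right neighbor*, at $x+1$, and its *inner neighbor*, in the next layer. It also has a *partner*, the site currently facing it. A *row* consists of the $2L$ boundary sites of one interface with a given $x$.

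Each site is updated at the rings of a Poisson clock of rate one. Let $n_a$ be the number of its neighbors in the same block that are in state $a$. The new state is $a$ with probability proportional to
$$\theta^{n_a}\quad\text{(interior)},\qquad\theta^{n_a+\kappa\delta(a-p)}\quad\text{(boundary)},\tag{1}$$
where $p$ is the state of the partner. This is the heat-bath dynamics of [8] in continuous time.

A finite sample has a unique steady state. It is symmetric under permutations of the states and, for $v>0$, periodic in time. Its equal-time correlation function is
$$G(i,j)=\frac{q\,P(S_i=S_j)-1}{q-1}.$$
We call the system ordered if
$$\limsup_{r\to\infty}\ \limsup_{W,L,H\to\infty}\ \sup|G(i,j)|>0,$$
where the supremum is over all times and all pairs at distance at least $r$. The transition temperature $T_c$ is the supremum of the temperatures at which it is ordered. Above $T_c$ the magnetization density of every layer vanishes in the thermodynamic limit.

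## III. Sliding Potts blocks

**Theorem 1.** *For fixed $\kappa$ and $v$,*
$$\lim_{q\to\infty}T_c\ln q=\begin{cases}4,&\kappa\ge4,\quad v=0,\\ 3,&\kappa\ge9,\quad0<v<\infty,\\ 3,&0\le\kappa\le1,\quad0\le v<\infty.\end{cases}$$

**Theorem 2.** *Fix $\kappa\ge9$, $0<v<\infty$ and $0<\varepsilon\le1$. There is a constant $K$ such that the following holds for all large $q$, all $s\ge3+\varepsilon$ and all $W,L,H\ge q^K$.*

*(a) At distance $r$, $|G|\le Kq\,e^{-r/q^K}$. From any initial configuration, $|P(S_i(t)=a)-1/q|\le Ke^{-t/q^K}$.*

*(b) If two sites are more than $K$ apart in $x$ or in $z$, then $|G|\le1/q$.*

*(c) Let $s\le4$ and $\xi=\theta^{(\kappa+2-s)/2}\ge q^{7/8}$. For two sites at distance $r$ on a boundary line parallel to the motion,*
$$G\ge1-K\theta^{\varepsilon}r/\xi,\qquad\text{and}\qquad|G|\le1/q\ \text{ if }r\ge K\theta^{1/2}\xi(\ln q)^2 .$$

*Parts (a) and (b) also hold for $0\le\kappa\le1$ and $0\le v<\infty$.*

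The mechanism is as follows. At strong coupling a boundary spin almost always copies its partner. At rest this locks partners together, and the boundary acts as a planar Potts model with doubled bonds. In motion the copying turns each row into a voter model, whose domain walls diffuse freely. A row next to a defective row then leaves the majority state at a rate of order $q\theta^{-\kappa-3}$ per site, and returns at a rate of order at most $\theta^{-\kappa}$. Defects therefore spread from row to row as soon as $q\gg\theta^3$.

Subsections A to E prove Theorem 2, and Subsection F completes Theorem 1. Constants $c,C,K,N$ depend only on $\kappa,v,\varepsilon$, and $q$ is large. We write $g=\ln q$.

### A. Reduction to a percolation problem

Give space-time points the coordinates $(x,Y,z,t)$, where $Y=y-vt/2$ and $y$ is the current position relative to the lower block. A *chain* is a sequence of points in which consecutive ones differ by at most 3 in each coordinate. Its *extent* in a coordinate is the length of the range of that coordinate. We call the states 1 and 2 *active*, and likewise the points that carry them.

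**Proposition.** *Under the assumptions of Theorem 2 there are scales $R,\Theta\le\Lambda/q$ and $\Lambda=q^C$ with the following property. For each space-time box of side $6\Lambda$ there is an event of probability at least $1-q^{-3}$, determined by the updates within distance $C\Lambda$ of the box. On this event, whatever the earlier configuration, every active chain in the box has extent at most $K$ in $x$ and $z$, at most $KR$ in $Y$, and at most $K\Theta$ in $t$.*

*Deduction of Theorem 2(a,b).* Tile space-time by boxes with sides between $\Lambda$ and $2\Lambda$, and apply the Proposition around each tile. An active chain of diameter $r\ge C\Lambda$ can only visit tiles where the event fails. These failures have a bounded range of dependence, measured in tiles. Counting paths of tiles shows that such a chain starts at a given point with probability at most $Ce^{-cr/\Lambda}$.

Now condition on the update times and the initial configuration. The probability of a history is a product of heat-bath factors. Each factor involves seven spin values and is unchanged if 1 and 2 are exchanged in all seven. Regard each initial or newly drawn spin value as a vertex, and join two active vertices if they occur in a common factor. Exchanging 1 and 2 on a component without initial spins preserves both the components and the probability. Points belonging to the same component are joined by an active chain.

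Put $\chi_i=\delta(S_i-1)-\delta(S_i-2)$. The exchange on the component of $(i,t)$ reverses $\chi_i$. Hence $|\langle\chi_i\rangle|$ is at most the probability that an active chain joins $(i,t)$ to the initial time. The same holds for any pair of states, which gives the second claim in (a).

In the steady state $\langle\chi_i\chi_j\rangle=2G(i,j)/q$ by symmetry. Sending the initial time to $-\infty$, the same exchange gives
$$|G(i,j)|\le\tfrac q2\,P\big((i,t)\text{ and }(j,t)\text{ are joined by an active chain}\big).\tag{2}$$
This proves (a). The Proposition applied to one box gives (b). ∎

For the proof of the Proposition, fix the box. We work in its enlargement by $\Lambda$ in space and by $\Lambda/2$ into the past. "With high probability" means with failure probability at most $q^{-4}$. Every update carries two independent uniform variables $U,U'\in[0,1]$. We use two elementary facts.

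**(S)** Attach at most $q^C$ events, each of probability at most $q^{-c}$, to the points of a grid. Suppose that events at grid distance greater than $C$ depend on disjoint sets of updates. Then for a suitable constant $N$, with high probability, fewer than $N$ of them occur in any window of side $g$. Indeed, any $N$ of the events contain $cN$ independent ones, and a union bound applies.

**(P)** Let a sequence have steps at most $C$ and extent at least $K$ in some coordinate, and let fewer than $N$ values of that coordinate be forbidden. Then some stretch of it has extent at least $K/N-2d-2C$ and stays farther than $d$ from the forbidden values. Indeed, the sequence crosses the largest remaining gap.

When combining these facts we first cut the sequence to a stretch of extent about $K$, which lies in one window.

### B. The interior of the blocks

At an interior update, list the active states first and select the new state with $U$. If $k$ neighbors are active, the active states have total weight at most $2\theta^k$ and the others at least $q-2$. So the result is active only if
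$$U<\frac{\zeta\theta^k}{1+\zeta\theta^k},\qquad\zeta=\frac2{q-2}.\tag{3}$$

In a cube $Q$ of $\ell^3$ interior sites, consider the lattice gas in which an updated site becomes occupied exactly when (3) holds. Here $k$ counts occupied neighbors, and all sites outside $Q$ count as occupied. This dynamics is monotone and dominates the active set. It is reversible for the weights $\zeta^{|A|}\theta^{e(A)}$, where $e(A)$ counts the bonds inside $A$ or from $A$ to the outside of $Q$.

Along a lattice line, a run of $n$ occupied sites contributes at most $n$ bonds, unless it fills the line and contributes $\ell+1$. Thus $e(A)\le3(1+1/\ell)|A|$. For $\ell\ge\ell_0=\lceil6/\varepsilon\rceil$ we obtain
$$\zeta^{|A|}\theta^{e(A)}\le q^{-c|A|},\tag{4}$$
with $c$ independent of $\ell$.

Let $\ell$ be a large multiple of $\ell_0$. Choose a cube $Q(i)\ni i$ for each interior site, placing an inner neighbor of the boundary at the center of a face. Call $(i,t)$ *flagged*, and write $a(i,t)=1$, if $i$ is occupied at time $t$ in the gas in $Q(i)$ started empty at time $t-g^2$. Otherwise put $a(i,t)=0$.

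**Lemma 1.** *If $\Lambda$ is a sufficiently large power of $q$, then $\ell$ can be chosen so that:*

*(i) with high probability every active interior point is flagged;*

*(ii) an inner neighbor is flagged at a given time with probability at most $C\theta^{-2}$;*

*(iii) with high probability every chain of flagged points has extent at most $K_0$ in $x,z$ and at most $K_0g^2$ in $Y,t$, for a constant $K_0$.*

*Proof.* (i) Start the gas in $Q$ full, a time $\Lambda$ before the box. It is dominated by the independent gases in the subcubes of side $\ell_0$. In one unit of time, each of these is emptied regardless of its state with probability at least $(c\theta^{-6})^{\ell_0^3}\ge q^{-C_0}$. Here $C_0$ does not depend on $\ell$.

Take $\Lambda\ge10q^{C_0+1}$. In the enlarged box the subcube gases then agree with their stationary versions, except with probability $Ce^{-q}$. By (4), the gas in $Q$ has at least $\ell$ particles at a given time with probability at most $Cq^{-c\ell}$.

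With fewer than $\ell$ particles there is an empty plane in each of the three directions. Update the particles in order of increasing lattice distance from the intersection of these planes. Each then has three empty neighbors and disappears with probability at least $1/2$. So the cube empties within unit time with a probability $c_\ell>0$ independent of $q$.

The probability that the cube is never empty during a given interval of length $g^2-1$ is therefore at most
$$Cg^2q^{-c\ell}+(1-c_\ell)^{g^2-3}.$$
For large $\ell$ this allows a union bound over the enlarged box. If the gas is empty at some time in $[t-g^2,t]$, monotonicity gives (i) at time $t$.

(ii) The flag is dominated by the stationary gas. If $i\in A$ and $|A|<\ell/3$, no line is full, and the two runs through $i$ parallel to the face touch no wall. Then $e(A)\le3|A|-2$, so $A$ has weight at most $\theta^{-2}$. Larger sets have weight at most $q^{-c\ell/3}\le\theta^{-2}$. The number of sets is bounded.

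(iii) The stationary gas leaves the empty state at rate at most $\ell^3\zeta\theta^3$. With (4), a region of size $1\times g^2\times1\times g^2$ in $(x,Y,z,t)$ contains a flagged point with probability at most $q^{-c}$. Apply (S) and (P) to these regions. ∎

This already proves the Proposition, with $R=\Theta=g^2$, in two cases.

- If $\kappa\le1$, then (3) also holds at boundary sites when the partner is counted as occupied. We allow the cubes to contain the boundary layer of their block.
- If $s\ge\kappa+6$, any update gives an active state with probability at most $2q^{-1/(\kappa+6)}$. Flag a point if, during the preceding time $g^2$, its site had no update or had one with $U$ below this value. The proof of (iii) applies.

From now on $\kappa\ge9$ and $3+\varepsilon\le s\le\kappa+6$. In particular $\theta\ge q^c$.

### C. The boundary rows

Put $\sigma=\min(s,8)$ and
$$\mu_0=2q\theta^{-\kappa-2},\qquad\mu_1=(q+\theta^5)\theta^{-\kappa},\qquad\lambda=\tfrac15\theta^{\sigma-\kappa-3},\qquad\gamma=\tfrac13\theta^{-\kappa-5}.$$
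Then $\lambda\le\mu_0\le\mu_1$.

If the partner is inactive, list the states in the order active, other inactive, $p$, and select with $U$. If it is active, use the order inactive, other active, $p$. In that case select with the uniform variable equal to $\lambda U'$ if $U<\lambda$ and to $U$ otherwise.

Call a boundary update *smooth* if both $y$-neighbors are in state $p$. The weights (1) give three rules.

- **(R1)** The site copies its partner if $U\ge\mu_1$, or if the update is smooth and $U\ge\mu_0$.
- **(R2)** Let $f,a\in\{0,1\}$, with $f=1$ if the update is not smooth and $a=1$ if the inner neighbor is active. If the partner is inactive and $U\ge2\theta^{4f+a-\kappa}$, the result is inactive.
- **(R3)** Let the partner be active and $U<\lambda$. The result is inactive if the right and inner neighbors are both inactive, or if $U'<\gamma$.

For (R1), the state $p$ has weight $\theta^{\kappa+n_p}$ and the others have total weight at most $q+\theta^{5-n_p}$. For (R2), the active weight is at most $2\theta^{4+a}$, against $\theta^\kappa$ for $p$; at a smooth update it is at most $2\theta^{2+a}$, against $\theta^{\kappa+2}$. For (R3), the inactive weight is at least $q-2$, and the active weight is at most $2\theta^{\kappa+3}$ in the first case and $2\theta^{\kappa+5}$ always.

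The *lineage* of a boundary point runs backward in time. It stays on its site until it meets an update of that site, and then jumps to the partner. Lineages stay in their row and depend only on the clocks. A point whose lineage meets a given update is a *descendant* of that update.

**Lemma 2.** *(a) Except with probability $q^Ce^{-cg^2}$, every lineage in the enlarged box moves at most $g\sqrt u$ in $Y$ during time $u$, for all $1\le u\le\Lambda$.*

*(b) Two lineages started simultaneously in one row, at distance at most 2, are still distinct after time $u$ with probability at most $Cu^{-1/2}$.*

*(c) Lineages from $m$ consecutive sites occupy on average at most $1+Cmu^{-1/2}$ sites after time $u$. A given update has a descendant a time $u\le\Lambda$ later with probability at most $Cu^{-1/2}$.*

*Proof.* Let $\eta_n=\pm1$ indicate the block containing the lineage at the $n$th shift, and let $\alpha=e^{-2/v}$. The conditional mean of $\eta_{n+1}$ is $\alpha\eta_n$. Hence
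$$M_n=\sum_{k\le n}\eta_k+\frac{\alpha\,\eta_n}{1-\alpha}$$
is a martingale with bounded increments of conditional variance $(1+\alpha)/(1-\alpha)$. The displacement in $Y$ is $-M_n/2+O(1)$, so Azuma's inequality gives (a).

Two lineages are independent until they merge. Their separation changes by at most one per shift and is a martingale of the same kind up to $O(1)$. Stop it when it vanishes or reaches $\sqrt n$. By optional stopping, the second outcome has probability at most $C/\sqrt n$, and the mean stopping time is at most $C\sqrt n$. Thus a return to zero takes more than $n$ shifts with probability at most $C/\sqrt n$.

During a period at separation zero the lineages merge with probability $1-\alpha$. Allot $n/(2j^2)$ shifts to the $j$th return and sum with weights $\alpha^{j-1}$. This gives (b).

The number of occupied sites is at most one plus the number of consecutive pairs that have not merged. This gives the first claim in (c), and translation invariance in $y$ gives the second. ∎

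We will repeatedly use the following independence. Whether a lineage meets an update depends on later clocks only. It is therefore independent of the variable $U$ of that update and of all earlier updates, so the corresponding expected counts factorize.

**Lemma 3.** *There is an indicator $f(i,t)$, depending only on updates in the row of $i$, that equals 1 whenever $i$, its partner and its two $y$-neighbors do not all agree just before $t$. It satisfies*
$$w:=\sup P(f=1)\le C\theta^{\varepsilon/4}\big(\sqrt{\mu_0}+\mu_1\big).\tag{5}$$
*It is determined by following lineages to a bounded depth of recursion, each for a time at most $1/\lambda$.*

*Proof.* Start with $f_0\equiv1$. Call an update *$k$-suspect* if $U<\mu_0$, or if $U<\mu_1$ and $f_k=1$ there. Suppose this has probability at most $r_k$, where $r_0=\mu_1$.

Put $f_{k+1}=0$ if the lineages of the four sites merge within time $\tau=1/r_k$, without meeting a $k$-suspect update before they have all merged. Otherwise put $f_{k+1}=1$. By induction and (R1), updates that are not $k$-suspect are copies. So $f_{k+1}=0$ implies that the four spins agree. Lemma 2(b) gives
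$$P(f_{k+1}=1)\le C\tau^{-1/2}+Cr_k\int_0^\tau u^{-1/2}\,du\le C\sqrt{r_k}.$$
We may therefore take $r_{k+1}=\mu_0+C\mu_1\sqrt{r_k}$.

Write $r_k=x_k(\mu_0+\mu_1^2)$. Then $x_0\le\mu_1/\mu_0\le\theta^4$ and $x_{k+1}\le1+C\sqrt{x_k}$. After a bounded number of steps $x_k\le C\theta^{\varepsilon/2}$, and we take $f=f_{k+1}$. ∎

Call a boundary update a *seed* if $U<2\theta^{4f+a-\kappa}$, where $a$ is the flag of the inner neighbor. On the event in Lemma 1(i), rule (R2) says that inactivity is passed forward along any piece of lineage without seeds.

The indicators $f$ and $a$ are independent. By Lemma 1(ii),
$$\frac{P(\text{seed})}{\lambda}\le C\big(\theta^{3-\sigma}+\theta^{7-\sigma}w\big)\le\delta:=C\theta^{-\varepsilon/4}.\tag{6}$$
For $s\ge8$ the last inequality follows from $w\le1$. For $s<8$ it follows from (5) and
$$\theta^{7-s}\big(\sqrt{\mu_0}+\mu_1\big)=\sqrt2\,\theta^{(12-\kappa-s)/2}+\theta^{7-\kappa}+\theta^{12-\kappa-s}\le C\theta^{-\varepsilon/2}.$$
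This is where $\kappa\ge9$ is needed.

Set
$$\Theta=g^2/\lambda,\qquad R=g\sqrt\Theta .$$
A boundary point is *exposed* if its lineage meets a seed within time $\Theta$. By (6) this has probability at most $\delta g^2$. The *frame* of a rectangle in the $(Y,t)$ plane is the set of points within distance $g^3$ of its perimeter.

**Lemma 4.** *Take a rectangle of duration $u\le\Theta$ and width $g\sqrt u$. In a given row, its frame contains an exposed point with probability at most $\delta g^C$.*

*Proof.* Define the lifetime of a seed as the largest time lag to a descendant, capped at $\Theta$. For dyadic $m\le2\Theta$, consider the seeds with lifetime in $(m/2,m]$, or in $[0,1]$ if $m=1$. By (6) and Lemma 2(c), their density is at most $C\delta\lambda m^{-1/2}$.

By Lemma 2(a), such a seed can expose a point of the frame only if it lies within $m$ in time and $g\sqrt m$ in $Y$ of the frame. This region has area at most $g^C(u\sqrt m+m\sqrt u+m^{3/2})$. The expected number of such seeds is thus at most $\delta\lambda\Theta g^C$. There are $O(g)$ values of $m$, and $\lambda\Theta=g^2$. ∎

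### D. Spreading of inactivity across the rows

Divide the $(Y,t)$ plane into rectangles of size $R\times\Theta$. A *cell* is one such rectangle in one row. Its upper edge is the later one. Call an update with $U<\lambda$ a *gate*. A cell is *bad* if any of the following occurs, and *good* otherwise.

1. A lineage started within five cells of it violates the bound of Lemma 2(a) within time $2\Theta$.
2. Its frame contains an exposed point.
3. A lineage from its upper edge meets no gate within time $\Theta$.
4. A lineage from its upper edge meets, within time $\Theta$, a gate whose inner neighbor is flagged or whose right neighbor is exposed.

The first three events have total probability at most $\delta g^C$, by Lemmas 2 and 4 and because $e^{-\lambda\Theta}=e^{-g^2}$. By Lemma 2(c), the lineages from the upper edge cover an expected total length of at most $\Theta+CR\sqrt\Theta\le Cg\Theta$. The fourth event therefore has probability at most
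$$Cg\Theta\lambda\,(C\theta^{-2}+\delta g^2)\le\delta g^C.$$

The first event can be decided by following each lineage up to its first violation. If it does not occur, the other three depend only on updates within a bounded number of cells. Hence (S) applies: with high probability, every window of side $g$ contains fewer than $N$ bad cells. We may take $N\ge2$.

**Lemma 5.** *With high probability, every active boundary point of the box that is more than $5N$ cells away from all bad cells is exposed.*

*Proof.* From a point on the upper edge of a good cell we allow two backward steps of duration $\Theta$. A *straight step* follows the lineage. A *turn* follows it to its first gate and then follows the lineage of the right neighbor.

For either step, if the earlier endpoint is inactive, so is the later one. For a straight step this holds because the starting point is not exposed. For a turn, the right neighbor is not exposed and so is inactive at the gate. The inner neighbor is not flagged, and the gate is not a seed. By (R2) or (R3) the gate produces an inactive spin, which is then passed forward.

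The same rules show that the later endpoint is inactive in any case if the first gate has $U'<\gamma$.

Call a point on an upper edge *safe* if there is no bad cell within $4N$ cells of it in $x$ and $Y$ during the preceding $N$ time slabs. We claim that allowed steps lead from a safe point to an earlier safe point.

For $j=0,\dots,N-1$, take $j$ turns followed by $N-1-j$ straight steps. This gives $N$ points in different rows. One of these rows has no bad cell in the surrounding window, so we can continue in it for $N^2$ straight steps. Divide these steps into $N$ runs of $N$ slabs. During one run the window contains no bad cell at all, and the point at the start of that run is safe. This proves the claim.

Iterating, each safe point starts a route of $n=\lceil g^2/\gamma\rceil$ steps. We take $\Lambda\ge qn\Theta$, a requirement independent of $\ell$, so the route stays in the enlarged box. The route is chosen without looking at any $U'$. The probability that none of its first gates has $U'<\gamma$ is thus at most $(1-\gamma)^n\le e^{-g^2}$. With high probability, all safe points within two cells of the box are therefore inactive.

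Finally, take a point far from bad cells that is not exposed. Its lineage reaches a safe point at the preceding grid time without meeting a seed. The point is therefore inactive. ∎

### E. Absence of long active chains

Consider an active chain in the box. If it has no boundary point, Lemma 1 bounds its extent. Otherwise Lemma 1 bounds its excursions into the interior, and it suffices to bound the sequence of its boundary points. This sequence has steps at most $K_0+6$ in $x$ and less than $g^3$ in $Y$ and $t$.

Suppose that it has extent at least $K$, measured in cells. By (P) and Lemma 5, it contains a stretch of extent at least $K/N-C$ consisting of exposed points in good cells.

A sequence with such steps can leave a rectangle only from a point of the frame. Frames of good cells contain no exposed point, so the stretch stays in a single $R\times\Theta$ rectangle. It remains to bound, by a constant, the $x$-extent of a sequence of exposed points in one such rectangle.

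Let $b=\lceil\delta^{-1/6}\rceil$. Subdivide repeatedly, so that rectangles of level $m$ have size $Rb^{-m}\times\Theta b^{-2m}$. Stop at the first level $m_*$ with duration at most 1. Since $b\ge q^c$ and $\Theta\le q^C$, the number $m_*$ is bounded.

For a rectangle of level $m<m_*$, call a row *exceptional* if in that row the frame of one of its $b^3$ subrectangles contains an exposed point. By Lemma 4 this has probability at most $\delta^{1/2}g^C$. These events have a bounded range of dependence in $x$. By (S), with high probability, every rectangle has fewer than $N'$ exceptional rows among any $g$ consecutive ones, for a constant $N'$.

Now let a sequence of exposed points have $x$-extent $X$ in a rectangle of level $m$, where $X$ is a large constant. By (P), it has a stretch of $x$-extent at least $X/N'-C$ that avoids the exceptional rows. That stretch cannot leave its subrectangle of level $m+1$.

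Repeat this down to level $m_*$. A rectangle of that level lies inside its own frame, so it contains no exposed point in non-exceptional rows. This is a contradiction once $X$ exceeds a constant. The Proposition follows. ∎

*Proof of Theorem 2(c).* For $3<s\le4$ we have $\sqrt{\mu_0}=\sqrt2/\xi$ and $\mu_1\le2/\xi$. Lemma 3 gives $1-G\le2rw\le K\theta^\varepsilon r/\xi$. The second claim follows from (2) and the Proposition, because $R=\sqrt5\,g^2\theta^{1/2}\xi$. ∎

### F. The ordered regime and the blocks at rest

Theorem 2(a) gives $\limsup T_c\ln q\le3$ in the last two cases of Theorem 1. For the converse we use two published results.

- Every translation-invariant stationary measure of the Potts heat-bath dynamics on $\mathbb Z^3$ is a Gibbs measure [14].
- For large $q$ the bulk transition temperature satisfies $T_t\ln q\to3$. Below $T_t$, every translation-invariant Gibbs measure is a mixture of the $q$ ordered phases, in which $G$ has a positive limit at large distance [15].

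Average the steady state over one period and over all positions in the lower block, and let $W,L,H\to\infty$ along a subsequence. The limit is translation invariant. By periodicity, the time-averaged expectation of the generator applied to any local interior observable is zero. The limit is therefore stationary for the ordinary heat-bath dynamics, and hence Gibbs. It follows that $T_c\ge T_t$ for all $\kappa$ and $v$.

It remains to treat $v=0$, $\kappa\ge4$. Here $G(i,j)$ is the connection probability in the random-cluster model with cluster weight $q$ and bond weights $\theta-1$ and $\theta^\kappa-1$ [16]. We call the interface bonds *rungs*.

For a set $\omega$ of bonds, let $r(\omega)$ be the amount by which opening it reduces the number of clusters. Suppose that $\omega$ splits into $d$ classes, each of which becomes a forest after one bond is removed from every fully open line. If all lines have at least $\ell$ bonds, then
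$$|\omega|\le\frac{d\,\ell}{\ell-1}\,r(\omega).\tag{7}$$

*Disorder for $s\ge4+\varepsilon$.* By monotonicity we may open all rungs. Around any other bond take a box of bounded size with wired exterior, either disjoint from the interfaces or symmetric about one. Cut the vertical lines at the interface, and choose the box so that all lines have at least $\ell$ bonds. Then (7) holds with four classes:

1. the $x$-bonds outside the upper boundary layer;
2. the $y$-bonds outside that layer;
3. the $z$-bonds together with the $x$-bonds of that layer;
4. the $y$-bonds of that layer.

Relative to the empty set, a non-empty $\omega$ has weight at most $(\theta^{4\ell/(\ell-1)}/q)^{r(\omega)}\le q^{-c}$ for large fixed $\ell$. Each bond other than a rung is thus open with probability at most $Cq^{-c}$, whatever happens outside its box. Path counting gives exponential decay of $G$.

*Order for $s=4-\varepsilon$.* Take an $\ell\times\ell$ patch of the two boundary layers, with free boundary conditions. Each rung is closed with conditional probability at most $q/(q+\theta^\kappa-1)\to0$. When all rungs are open, the patch is a planar model with bond weight $\theta^2-1$.

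Let $\omega^*$ be the dual of its set of closed bonds. By Euler's formula and (7) with $d=2$, the number of clusters exceeds one by
$$|\omega^*|-r(\omega^*)\le\frac{\ell+1}{2\ell}\,|\omega^*| .$$
The weight relative to the fully open patch is at most $[q^{(\ell+1)/2\ell}/(\theta^2-1)]^{|\omega^*|}$. This tends to zero for large fixed $\ell$ and non-empty $\omega^*$.

By monotonicity, with probability $1-o(1)$ and whatever happens outside, a patch has all its rungs open and at least one open copy of each planar bond. The Peierls argument now connects any two given sites of the interface with probability $1-o(1)$ in all large samples, uniformly in their distance. This completes the proof of Theorem 1. ∎

## IV. Conclusion

For strongly coupled Potts blocks with many states, sliding at any fixed speed lowers the transition temperature by the asymptotic factor $3/4$. For $3<T\ln q<4$ the boundary is almost perfectly ordered at rest and has no long-range order in motion. The absence of a shift proposed in [8] thus holds at leading order for $\kappa\le1$ but fails for $\kappa\ge9$.

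The steady state in this range is strongly anisotropic. Correlations extend over a power of $q$ along the motion and are negligible beyond a bounded number of rows across it.

The long stripes do not require large $q$. The first step in the proof of Lemma 3 shows, for every $q\ge2$ and every temperature, that adjacent spins on a boundary line parallel to the motion differ with probability at most $C(v)(q+\theta^5)^{1/2}\theta^{-\kappa/2}$. At strong coupling a short sample therefore has a large line magnetization in that direction, even when the boundary is disordered. This agrees with the finite-size effect reported in [8].

The theorems are asymptotic. The threshold for $q$ depends on $\kappa$ and $v$ and is not computed, so there is no conflict with the data of [8] for $q\le9$. The proof also relies on the heat-bath rates. It remains open what happens for $1<\kappa<9$ and for speeds that grow with $q$, and at which $q$ the shift changes sign.
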